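\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\zz}{\langle z\rangle}
\newcommand{\TM}{T_{\mathrm{MRCA}}}
\newcommand{\re}{\operatorname{Re}}

\title{The height of the seed-bank coalescent to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blath, Gonz\'alez Casanova, Kurt and Wilke-Berenguer showed that the expected
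time to the most recent common ancestor of $n$ active individuals in the
seed-bank coalescent has order $\log\log n$. We prove that this time, centred by
$(cK)^{-1}\log\log n$, converges in total variation and with all moments. Here
$c$ and $cK$ are the rates at which lineages enter and leave the seed-bank. We
also obtain complete asymptotic expansions of its mean, its moment generating
function and its density. They hold for all $c,K>0$ and uniformly over all
samples of active and dormant individuals, once the sample is measured by an
explicit effective size. The limit law is the same for all samples. It is a
Gumbel law with an independent random shift, which we identify as a functional
of the seed-bank diffusion conditioned on fixation. Its tails show that it is
not itself a Gumbel law.
\end{abstract}

\section{Introduction}

Many plants and microbes keep part of their population in a dormant state (see
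\cite{LHWB} for a survey). A dormant ancestral lineage cannot merge with any
other, so a seed-bank pushes the common ancestor of a sample further into the
past. The basic measure of this delay is the height of the genealogical tree,
that is, the time $\TM$ to the most recent common ancestor. We begin with what
is known about it.

When dormancy is short, Kaj, Krone and Lascoux \cite{KKL} found the genealogy to
be a slowed-down Kingman coalescent, whose expected height is bounded in the
sample size. For dormancy on the time scale of genetic drift, Blath, Gonz\'alez
Casanova, Kurt and Wilke-Berenguer \cite{BGKW} introduced the \emph{seed-bank
coalescent}, which also appears in work of Lambert and Ma \cite{LM}. In this
process each pair of active lineages (``plants'') merges at rate $1$, each plant
becomes dormant (a ``seed'') at rate $c$, and each seed becomes a plant at rate
$cK$. Theorem~4.6 of \cite{BGKW} states that a sample of $n$ plants satisfies
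\begin{equation}\label{eq:old}
\E\bigl[\TM[n]\bigr]\asymp\log\log n .
\end{equation}

Gonz\'alez Casanova, Pe\~naloza and Siri-J\'egousse \cite{GPS} later described
the early phases of the tree and proved a law of large numbers for its length.
Jiao \cite[Theorem~1.3]{Jiao} extended the bounds of \cite{BGKW} to a continuum
of seed-banks and made the constants explicit. For a single seed-bank and a
sample of $n$ plants and $m$ seeds, that result places the ratio of $\E[\TM]$ to
$\log(\log n+m/(2c))$ asymptotically between $1/(cK)$ and $2/(cK)$.

The distribution of the height was studied by Fittipaldi, Gonz\'alez Casanova
and Nava-Trejo \cite{FGN24}, for samples whose states are drawn from the
stationary law, so that a positive fraction of the sample is dormant. They
showed that to first order the height is the longest dormancy period. A preprint
version of their paper also states a Gumbel limit. The published version gives a
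distributional approximation under an extra assumption on the switching rates.
We return to this in Remark~\ref{rem:gumbel}.

To our knowledge, then, the leading constant in \eqref{eq:old}, the lower-order
terms and the fluctuations of the height have remained undetermined. In this
paper we determine all three. For a sample of plants we prove
\begin{equation}\label{eq:new}
\begin{split}
cK\,\E\bigl[\TM[n]\bigr]={}&\log\log n+\log(2c)+\gamma+\E[\log Z]\\
&-\frac{2}{\sqrt{K\log n}}-\frac{\log\log n}{2\log n}+O\Bigl(\frac1{\log n}\Bigr),
\end{split}
\end{equation}
where $\gamma$ is Euler's constant and $Z\ge1$ is the functional \eqref{eq:Z} of
the seed-bank diffusion conditioned on fixation. This is a special case of
Theorem~\ref{thm:main}. There we attach to any sample of $n$ plants and $m$
seeds an effective size $\sigma\sim m+2c\log(1+n)$. We show that
$cK\,\TM-\log\sigma$ converges in law to the sum of $\log Z$ and an independent
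standard Gumbel variable, and we expand its density and its mean to every order
in $\sigma^{-1/2}$. No relation between $n$ and $m$ is assumed.

The remainder of the text has three parts and an appendix.

In Section~\ref{sec:model} we collect first bounds on the height and express its
law through the conditioned diffusion. This gives an integral representation of
its moment generating function.

In Section~\ref{sec:tmrca} we state and prove the main theorem. The
representation controls all derivatives with respect to the size of a
Poissonised sample. The backward equation can then be used repeatedly, each time
improving the error by one order.

In Section~\ref{sec:limit} we find the right tail of the limit law and conclude
that this law is not Gumbel. The Appendix contains the calculations with the
generator.

\section{The block-counting process and the conditioned diffusion}
\label{sec:model}

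\subsection{The model and first bounds}

Fix $c,K\in(0,\infty)$ and put
\[
b:=cK,\qquad a:=\sqrt{2b},\qquad \ell(n,m):=1+m+\log(1+n).
\]

\begin{defn}[{\cite[Definition~2.7]{BGKW}}]
The \emph{block-counting process} $(N_t,M_t)_{t\ge0}$ of the seed-bank
coalescent is the Markov chain on $\N_0^2$ with generator
\[
\begin{split}
Lh(n,m)={}&\tbinom n2\bigl[h(n-1,m)-h(n,m)\bigr]+cn\bigl[h(n-1,m+1)-h(n,m)\bigr]\\
&+bm\bigl[h(n+1,m-1)-h(n,m)\bigr].
\end{split}
\]
Its law when started from $(n,m)$ is $\P^{n,m}$. The time to the most recent
common ancestor is $T:=\inf\{t\ge0:N_t+M_t\le1\}$, and $\TM[n]$ denotes $T$
under $\P^{n,0}$.
\end{defn}

On the states $(0,2),(1,1),(2,0)$, the operator $-L$ killed at time $T$ is the
matrix
\[
A=\begin{pmatrix}2b&-2b&0\\-c&b+c&-b\\0&-2c&2c+1\end{pmatrix}.
\]
Its eigenvalues are real and positive. Let $\theta$ be the smallest one. Since
$\det A=2b^2$ and $\det(A-b\,\mathrm{Id})=-bc(1+b+2c)$, we have
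\begin{equation}\label{eq:theta}
0<\theta<b .
\end{equation}

Throughout, $\vartheta\in(0,\theta)$ is arbitrary but fixed, $z$ ranges over the
complex strip $|\re z|\le\vartheta$, and $\zz:=1+|z|$. Constants $C$, and those
implied by $O(\cdot)$, may depend on $c,K,\vartheta$ and on the order of a
derivative or of an expansion. They depend on nothing else.

\begin{lemma}\label{lem:tail}
For $n+m\ge2$ and $t\ge0$,
\[
C^{-1}e^{-\theta t}\le\P^{n,m}(T>t)\le C\,\ell(n,m)\,e^{-\theta t}.
\]
\end{lemma}

\begin{proof}
For $n+m=2$ this follows from the Perron--Frobenius theorem. The restriction of
a seed-bank coalescent to a subsample is again a seed-bank coalescent
\cite[Remark~3.3]{BGKW}, and $T$ is the largest of the $n+m-1$ times at which
the first individual merges with one of the others. This gives the lower bound,
as well as $\P^{n,m}(T>t)\le C(n+m)e^{-\theta t}$. By the Markov property at
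time $1$, it remains to show that $\E^{n,m}[N_1+M_1]\le C\ell$, where
$\ell=\ell(n,m)$.

Let $g(n)=\sum_{j=1}^n2c/(j-1+2c)$. As in \cite{BGKW}, this sum counts the
expected number of seeds produced by $n$ plants when activations are ignored.
One computes
\[
L\bigl(m+g(n)\bigr)=-\frac{bmn}{n+2c}\le0 ,
\]
so $\E^{n,m}[M_t]\le m+g(n)\le C\ell$ for all $t$. By Jensen's inequality,
$x(t)=\E^{n,m}[N_t]$ satisfies
\[
x'\le-\tfrac12x(x-1)+C\ell\le-\tfrac14x^2+C_1\ell .
\]
Comparison with the supersolution $4/t+2\sqrt{C_1\ell}$ gives $x(1)\le C\ell$.
\end{proof}

\subsection{Duality with the conditioned diffusion}

\begin{defn}
Let $(I_t)_{t\ge0}$ be the stationary Markov chain on $\{0,1\}$ that jumps from
$1$ to $0$ at rate $c$ and from $0$ to $1$ at rate $b$. Let $(B_t)_{t\ge0}$ be
an independent Brownian motion. The \emph{conditioned seed-bank diffusion} is
the solution, started from $(0,0)$, of
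\begin{equation}\label{eq:sde}
\begin{split}
dX_t&=\bigl[c(Y_t-X_t)+I_t(1-X_t)\bigr]dt+\sqrt{X_t(1-X_t)}\,dB_t,\\
dY_t&=b(X_t-Y_t)\,dt .
\end{split}
\end{equation}
By the second equation $e^{bt}(1-Y_t)$ is nondecreasing, and we set
\begin{equation}\label{eq:Z}
Z:=\lim_{t\to\infty}e^{bt}(1-Y_t)=1+b\int_0^\infty e^{bt}(1-X_t)\,dt\in[1,\infty].
\end{equation}
\end{defn}

Between the jumps of $I$, the system \eqref{eq:sde} is a seed-bank diffusion
with mutation, which has a unique strong solution in $[0,1]^2$
\cite[Section~1.1]{BBGW}. The description of conditioning on fixation by a
mutation term that switches on and off is due to Fittipaldi, Gonz\'alez Casanova
and Nava-Trejo \cite{FGN25}. We need only the following variant of the moment
duality \cite[Theorem~2.8]{BGKW}, which we prove directly.

\begin{prop}\label{prop:dual}
For all $n,m\in\N_0$ and $t\ge0$,
\[
\P^{n+1,m}(T\le t)=\E[X_t^nY_t^m\mid I_t=1],\qquad
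\P^{n,m+1}(T\le t)=\E[X_t^nY_t^m\mid I_t=0].
\]
\end{prop}

\begin{proof}
Denote the right-hand sides by $\phi^1_t(n,m)$ and $\phi^0_t(n,m)$. It\^o's
formula and the relation $c\,\P(I_t=1)=b\,\P(I_t=0)$ give
\begin{align*}
\partial_t\phi^1&=L\phi^1+n\bigl[\phi^1(n-1,m)-\phi^1(n,m)\bigr]+c(\phi^0-\phi^1),\\
\partial_t\phi^0&=L\phi^0+b(\phi^1-\phi^0),
\end{align*}
with $\phi^1_0=\phi^0_0=\mathbf 1_{\{n=m=0\}}$. By the backward equation and
$\binom{n+1}2=\binom n2+n$, the left-hand sides solve the same system with the
same initial values. For each $k$ the equations with $n+m\le k$ form a closed
finite linear system, so the two solutions agree.
\end{proof}

Write $h_z(n,m):=\E^{n,m}[e^{zT}]$. The duality shows that $h_z$ is a mixture of
geometric sequences, up to a negligible term.

\begin{lemma}\label{lem:rep}
There is a positive measure $\nu$ on $[0,1]^2\setminus\{(0,0)\}$ with
$\int(u+v)\,\nu(du,dv)<\infty$ such that, for all $n,m\in\N_0$,
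\begin{equation}\label{eq:rep}
h_z(n,m)=k_z+\int\bigl(1-(1-u)^n(1-v)^m\bigr)\chi_z(u,v)\,\nu(du,dv)+e_z(n,m).
\end{equation}
Here $|k_z|\le C\zz$, $|\chi_z|\le|z|$, $\chi_\vartheta\equiv\vartheta$ and
$|e_z(n,m)|\le C\zz2^{-n-m}$.
\end{lemma}

\begin{proof}
Let $P^i_t$ be the law of $(X_t,Y_t)$ given $I_t=i$. By
Proposition~\ref{prop:dual}, the measures $yP_t^1$ and $xP^0_t$ have the same
moments, hence coincide. Put
\[
\nu_t:=\mathbf 1_{\{x+y\ge1/2\}}\,(x+y)^{-1}(P_t^1+P_t^0).
\]
Then $x\nu_t=P^1_t$ and $y\nu_t=P^0_t$ on $\{x+y\ge1/2\}$.
Proposition~\ref{prop:dual} with $n+m=1$ and Lemma~\ref{lem:tail} give
$\int(2-x-y)\,dP_t^i\le Ce^{-\theta t}$. Therefore
\[
\int(2-x-y)\,d\nu_t\le Ce^{-\theta t},\qquad P^i_t(x+y<1/2)\le Ce^{-\theta t},
\]
and for $n+m\ge1$ we get
\[
\P^{n,m}(T\le t)=\int x^ny^m\,d\nu_t+O(2^{-n-m}e^{-\theta t}).
\]
The case $(n,m)=(1,0)$ shows that the total mass $|\nu_t|$ is
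$1+O(e^{-\theta t})$. Now insert
\[
\P^{n,m}(T>t)=(1-|\nu_t|)+\int(1-x^ny^m)\,d\nu_t+O(2^{-n-m}e^{-\theta t})
\]
into $h_z(n,m)=1+z\int_0^\infty e^{zt}\,\P^{n,m}(T>t)\,dt$. Take for $\nu$ the
measure $\int_0^\infty e^{\vartheta t}\nu_t\,dt$, written in the variables
$(u,v)=(1-x,1-y)$ and with the origin removed. Take for $\chi_z$ the density of
$z\int_0^\infty e^{zt}\nu_t\,dt$ with respect to it. This proves \eqref{eq:rep}
for $n+m\ge1$. Finally put $e_z(0,0)=1-k_z$.
\end{proof}

\section{The time to the most recent common ancestor}\label{sec:tmrca}

\subsection{The limit law and the asymptotic expansion}

\begin{defn}[Effective size]
For $(\lambda,\mu)\in[0,\infty)^2\setminus\{(0,0)\}$, define
$\sigma=\sigma(\lambda,\mu)>0$ and $\xi=\xi(\lambda,\mu)\ge0$ by
\begin{equation}\label{eq:sigma}
\sigma=\mu+2c\,\xi,\qquad \xi=\log\Bigl(1+\frac{\lambda}{a\sqrt\sigma}\Bigr).
\end{equation}
We call $\sigma(n,m)$ the \emph{effective size} of a sample of $n$ plants and
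$m$ seeds.
\end{defn}

There is exactly one solution, since the expression for $\xi$ is nonincreasing
in $\sigma$. We have $\sigma(0,m)=m$, and $\sigma\to\infty$ whenever
$\lambda+\mu\to\infty$. If $a\sqrt\sigma\ge1$, then
\begin{equation}\label{eq:sigmaell}
\sigma\le\mu+2c\log(1+\lambda)\le\sigma+c\log(2b\sigma).
\end{equation}

Let $\cA_0$ be the set of smooth functions on $[0,\infty)$ which, together with
each of their derivatives, are bounded by a multiple of $e^{-\xi/2}$. Put
$\cA:=\R+\cA_0$, and note that all functions in $\cA$ are bounded. With a
standard exponential variable $\mathcal E$ independent of $Z$, set
\[
W:=\frac1b\log\frac Z{\mathcal E},\qquad
\kappa_1:=\frac{2ac}{b^2},\qquad
\kappa_2:=\frac c{b^2}\Bigl(2b\log2+\frac b2+c+\frac14\Bigr).
\]

\begin{thm}\label{thm:main}
Let $c,K\in(0,\infty)$. Then $Z<\infty$ almost surely, $W$ has a smooth density
$f$, and $\E[e^{zW}]$ is finite for $|\re z|<\theta$. There are polynomials
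$p_k(z,\omega;\xi)$ in $(z,\omega)$, whose coefficients are functions of $\xi$
in $\cA$, with the following property. Let $R\in\N$ and
$\vartheta\in(0,\theta)$, and write $\sigma=\sigma(n,m)$, $\xi=\xi(n,m)$ and
$\omega=m/\sigma\in[0,1]$. Then, uniformly as $n+m\to\infty$:
\begin{enumerate}
\item[(i)] for $|\re z|\le\vartheta$,
\[
\sigma^{-z/b}\,\E^{n,m}[e^{zT}]
=\E[e^{zW}]\sum_{k<R}\sigma^{-k/2}p_k(z,\omega;\xi)+O(\sigma^{-R/2});
\]
\item[(ii)] the density $f_{n,m}$ of $T-b^{-1}\log\sigma$ satisfies, for
$w\in\R$,
\[
f_{n,m}(w)=\sum_{k<R}\sigma^{-k/2}p_k(-\partial_w,\omega;\xi)f(w)
+O\bigl(\sigma^{-R/2}e^{-\vartheta|w|}\bigr);
\]
\item[(iii)] the mean satisfies
\[
\E^{n,m}[T]=\frac{\log\sigma+\gamma+\E[\log Z]}b
+\sum_{1\le k<R}\sigma^{-k/2}\,\partial_zp_k(0,\omega;\xi)+O(\sigma^{-R/2}).
\]
\end{enumerate}
The $p_k$ are given by an explicit recursion, and the first three are
\begin{equation}\label{eq:p}
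p_0=1,\qquad p_1=-\kappa_1z,\qquad
p_2=\frac{\kappa_1^2z^2}2-\kappa_2z+\frac{\omega z(b-z)}{2b^2}.
\end{equation}
\end{thm}

\begin{corollary}\label{cor:main}
As $n+m\to\infty$, the variable $T-b^{-1}\log\sigma$ converges in law to $W$
with all moments. The total variation distance between the two laws is
$\frac12\kappa_1\|f'\|_{L^1}\,\sigma^{-1/2}+O(\sigma^{-1})$. Moreover,
\begin{equation}\label{eq:mean}
\E^{n,m}[T]=\frac{\log\sigma+\gamma+\E[\log Z]}b-\frac{\kappa_1}{\sqrt\sigma}
+\Bigl(\frac{\omega}{2b}-\kappa_2\Bigr)\frac1\sigma+O(\sigma^{-3/2}).
\end{equation}
In particular, \eqref{eq:new} holds.
\end{corollary}

The following picture explains the variables. With $m$ seeds, activation and
coalescence balance when there are about $a\sqrt m$ plants, a scale already
visible in \cite{BGKW,GPS}. The number of plants reaches this value quickly, and
the term $2c\xi$ in \eqref{eq:sigma} counts, up to a constant, the seeds created
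on the way. Afterwards the number of seeds roughly follows $m'=-bm+ac\sqrt m$,
which accounts for $b^{-1}\log\sigma-\kappa_1\sigma^{-1/2}$. The last few seeds
must wait for an active partner after they wake up, and this produces the shift
$\log Z$.

For the proof we first randomise the sample size, then establish the expansion
for such samples in Proposition~\ref{prop:poisson}, and finally return to fixed
samples.

\subsection{Poissonised samples}

Define the entire function
\[
G_z(\lambda,\mu):=e^{-\lambda-\mu}\sum_{n,m\ge0}\frac{\lambda^n\mu^m}{n!\,m!}\,h_z(n,m).
\]
Under this transform the three terms of $L$ become
$-\frac12\lambda^2(\partial_\lambda+\partial_\lambda^2)$,
$c\lambda(\partial_\mu-\partial_\lambda)$ and
$b\mu(\partial_\lambda-\partial_\mu)$. Since
$(L+z)h_z=z\mathbf 1_{\{n+m\le1\}}$, we obtain
\begin{equation}\label{eq:pde}
(\cL+z)G_z=z(1+\lambda+\mu)e^{-\lambda-\mu},
\end{equation}
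where
\[
\cL:=\Bigl(b\mu-c\lambda-\frac{\lambda^2}2\Bigr)\partial_\lambda
+(c\lambda-b\mu)\partial_\mu-\frac{\lambda^2}2\partial_\lambda^2 .
\]

Fix $\sigma_0\ge\max(2,8c)$ with $a\sqrt{\sigma_0}\ge\max(1,2c)$. For
$\sigma\ge\sigma_0$ we have $\ell(\lambda,\mu)\le C\sigma$ by
\eqref{eq:sigmaell}, and $\lambda+\mu\ge\sigma$ because $2c\xi\le\lambda$. For
$i+j\ge1$ put
\[
J_{ij}(\lambda,\mu):=\int u^iv^je^{-\lambda u-\mu v}\,\nu(du,dv).
\]

\begin{lemma}\label{lem:apriori}
For $\sigma\ge\sigma_0$ we have $|G_z|\le C\sigma$ and, for $i+j\ge1$,
\begin{equation}\label{eq:apriori}
J_{ij}+\zz^{-1}\bigl|\partial_\lambda^i\partial_\mu^jG_z\bigr|
\le C\,\sigma^{1-j}(\lambda+a\sqrt\sigma)^{-i}.
\end{equation}
\end{lemma}

\begin{proof}
Write $G=G_\vartheta$. Lemma~\ref{lem:tail} and Jensen's inequality give
$|G_z|\le G\le C\ell(\lambda,\mu)$ on the whole quadrant. By
Lemma~\ref{lem:rep},
\begin{equation}\label{eq:Grep}
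G_z(\lambda,\mu)=k_z+\int(1-e^{-\lambda u-\mu v})\chi_z\,d\nu+\tilde e_z(\lambda,\mu),
\end{equation}
where $\tilde e_z$ and each of its derivatives are
$O(\zz e^{-(\lambda+\mu)/2})$. It therefore suffices to bound $J_{ij}$. Taking
$z=\vartheta$ gives
\begin{equation}\label{eq:GJ}
\partial_\lambda^i\partial_\mu^jG=(-1)^{i+j+1}\vartheta J_{ij}+O(e^{-(\lambda+\mu)/2})
\qquad(i+j\ge1).
\end{equation}
The quantity $J_{ij}$ is nonincreasing in $\lambda,\mu,i$ and $j$. Since
$x^ke^{-x}\le C(1-e^{-x})$ for $k\ge1$, formula \eqref{eq:Grep} with
$z=\vartheta$ also gives, on the whole quadrant,
\begin{equation}\label{eq:basic}
J_{ij}\le C,\qquad \lambda^i\mu^jJ_{ij}\le C\ell(\lambda,\mu).
\end{equation}
This is not enough near the two axes, where we use \eqref{eq:pde}.

\emph{Step 1: $J_{i0}(0,\mu)\le C\mu^{1-i/2}$ for $\mu\ge1$.}
Put $g_i(\mu)=\partial_\lambda^iG(0,\mu)$ and $g_{-1}=0$. Differentiating
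\eqref{eq:pde} $i$ times at $\lambda=0$ gives
\[
b\mu g_{i+1}=b\mu g_i'+\Bigl(ci+\tbinom i2-\vartheta\Bigr)g_i
+\tbinom i2g_{i-1}-ci\,g_{i-1}'+(-1)^i\vartheta(1+\mu-i)e^{-\mu}.
\]
By \eqref{eq:GJ} and \eqref{eq:basic}, $g_0^{(j)}=O(\mu^{1-j})$ for all $j\ge0$.
Dividing the recursion by $b\mu$ and using induction on $i$, we get
$g_i^{(j)}=O(\mu^{1-i/2-j})$ for all $i,j$. Now use \eqref{eq:GJ}.

\emph{Step 2: $J_{0j}(\lambda,0)\le C(\log\lambda)^{1-j}$ for $\lambda\ge e$.}
Put $U=\partial_\mu^jG$, where $j\ge1$. Applying $\partial_\mu^j$ to
\eqref{eq:pde} gives
\[
\begin{split}
\frac\lambda2(\lambda\partial_\lambda-2c\partial_\mu)U
={}&b\mu(\partial_\lambda-\partial_\mu)U
+jb(\partial_\lambda-\partial_\mu)\partial_\mu^{j-1}G\\
&-c\lambda\partial_\lambda U-\frac{\lambda^2}2\partial_\lambda^2U+\vartheta U+O(1).
\end{split}
\]
The right-hand side is $O(\ell)$ by \eqref{eq:GJ}, \eqref{eq:basic} and
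$J_{ij}\le J_{i0}$. Hence, for $0\le s\le\frac12\log\lambda$,
\[
\frac d{ds}U(\lambda e^{-s},2cs)=O\bigl(\lambda^{-1}e^s\log\lambda\bigr).
\]
It follows that
$U(\lambda,0)=U(\sqrt\lambda,c\log\lambda)+O(\lambda^{-1/2}\log\lambda)$. By
\eqref{eq:GJ} and \eqref{eq:basic} this is $O((\log\lambda)^{1-j})$, and the
claim follows.

\emph{Step 3: Conclusion.}
Consider first $J_{i0}$. If $\lambda\ge a\sqrt\sigma$, the required bound
follows from \eqref{eq:basic}. Otherwise $\xi\le\log2$, so $\mu\ge\sigma/2$, and
it follows from Step~1 and monotonicity. Next consider $J_{0j}$. If
$\mu\ge\sigma/2$, use \eqref{eq:basic}. Otherwise $\xi\ge\sigma/(4c)\ge2$, so
$\log\lambda\ge\xi/2\ge\sigma/(8c)$, and Step~2 applies. For $i,j\ge1$ use the
Cauchy--Schwarz inequality $J_{ij}^2\le J_{2i,0}\,J_{0,2j}$.
\end{proof}

\subsection{Slow and fast variables}

We now take $(\xi,\sigma)$ as coordinates on the region $\sigma\ge\sigma_0$,
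$0\le\xi\le\sigma/(2c)$. Thus $\lambda=a\sqrt\sigma(e^\xi-1)$ and
$\mu=\sigma-2c\xi$. Write
\[
\eps:=\sigma^{-1/2},\qquad\rho:=e^{-\xi},\qquad
D:=\sigma\partial_\sigma,\qquad\xi_*:=\log2 .
\]
The line $\xi=\xi_*$ is the curve of balance $\lambda=a\sqrt\sigma$. By the
chain rule,
\begin{equation}\label{eq:fields}
\partial_\xi=(\lambda+a\sqrt\sigma)\partial_\lambda-2c\,\partial_\mu,\qquad
D=\frac\lambda2\partial_\lambda+\sigma\partial_\mu .
\end{equation}

\begin{defn}
For $\alpha\in\R$, let $S^\alpha$ be the set of families $F=F_z(\xi,\sigma)$ of
smooth functions on this region such that, for all $i,j\ge0$, there is a
constant $C$, allowed to depend on the family, with
\[
|\partial_\xi^iD^jF|\le C\zz^C\eps^\alpha .
\]
Let $S_0^\alpha:=e^{-\xi/2}S^\alpha$.
\end{defn}

The spaces decrease as $\alpha$ grows. We normalise the function and the
operator by
\[
H:=\sigma^{-z/b}G_z,\qquad
\cM F:=\frac{2\eps\rho}a\,\sigma^{-z/b}(\cL+z)(\sigma^{z/b}F).
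\]
By \eqref{eq:fields} and induction, $\partial_\xi^iD^j$ is a linear combination
of the operators
$(\lambda+a\sqrt\sigma)^k\sigma^l\partial_\lambda^k\partial_\mu^l$, with
coefficients polynomial in $\rho$ and $\eps$. So Lemma~\ref{lem:apriori} gives
$G_z\in S^{-2}$. Using $\vartheta<b$, equation \eqref{eq:pde} and
$\lambda+\mu\ge\sigma$, we conclude that
\begin{equation}\label{eq:start}
H\in S^{-9/2},\qquad \cM H\in S_0^\alpha\quad\text{for every }\alpha .
\end{equation}

Below, $\cA[z]$ and $\cA_0[z]$ denote the polynomials in $z$ with coefficients
in $\cA$ and $\cA_0$.

\begin{prop}\label{prop:gen}
There are differential operators $\cM_1,\cM_2,\dots$ in $\partial_\xi$ and $D$,
with coefficients in $\cA_0[z]$, such that for all $R\ge1$ and $\alpha\in\R$,
\[
\cM-(2\rho-1)\partial_\xi-\sum_{k=1}^{R-1}\eps^k\cM_k
\quad\text{maps $S^\alpha$ into $S_0^{\alpha+R}$.}
\]
Moreover $\cM_1=-a\rho D+\mathcal B\,\partial_\xi$, where $\mathcal B$ is a
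differential operator in $\partial_\xi$ with coefficients in $\cA_0$.
\end{prop}

The proof is a change of variables and is given in the Appendix. The leading
operator $(2\rho-1)\partial_\xi$ describes the fast motion towards $\xi_*$. We
first solve $\cM F=0$ approximately, by the usual construction of correctors in
averaging theory (see, e.g., \cite{PS}).

\begin{lemma}\label{lem:formal}
There are $q_0=1$ and $q_1,q_2,\ldots\in\cA[z]$ such that
$F_k:=\sum_{j\le k}\eps^jq_j$ satisfies $\cM F_k\in S_0^{k+1}$ for every $k$.
For $k\ge1$, $q_k$ vanishes at $z=0$.
\end{lemma}

\begin{proof}
Since $\cM1\in S_0^2$, we may start with the provisional value $q_1=0$. Suppose
that $k\ge1$ and $\cM F_k\in S_0^{k+1}$. By Proposition~\ref{prop:gen},
$\cM F_k$ has an expansion in powers of $\eps$ with coefficients in $\cA_0[z]$.
Those of order at most $k$ vanish, so
$\cM F_k-\eps^{k+1}g\in S_0^{k+2}$ for some $g\in\cA_0[z]$.

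Since $D\eps^k=-\frac k2\eps^k$, adding a polynomial $r(z)$ to $q_k$ replaces
$g$ by $g+\frac12ak\rho\,r(z)$ and creates no terms of lower order. Choose $r$
so that the new $g$ vanishes at $\xi_*$. This fixes $q_k$. As $\xi_*$ is the
only zero of $2\rho-1$ and is simple, the provisional value
\[
q_{k+1}(\xi):=-\int_{\xi_*}^\xi\frac{g(s)}{2e^{-s}-1}\,ds
\]
belongs to $\cA[z]$, and it gives $\cM F_{k+1}\in S_0^{k+2}$. For $z=0$ we have
$\cM1=0$, so all the corrections vanish.
\end{proof}

The next lemma is the central step. It shows that an approximate solution is
automatically one order smaller than assumed, apart from a single constant.

\begin{lemma}\label{lem:gain}
Let $\alpha\in\frac12+\mathbb Z$, $F\in S^\alpha$ and $\cM F\in S_0^{\alpha+2}$.
\begin{enumerate}
\item[(i)] If $\alpha\ne-\frac12$, then $F\in S^{\alpha+1}$.
\item[(ii)] If $\alpha=-\frac12$, then $F-\Phi\in S^{1/2}$ for a function $\Phi$
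of $z$ alone, with $|\Phi(z)|\le C\zz^C$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:gen} with $R=1$, the function
$V:=(2\rho-1)\partial_\xi F$ lies in $S_0^{\alpha+1}$. For $\xi\ge1$ we have
$|2\rho-1|\ge1-2/e$. For $\xi\le1$ we use $V(\xi_*,\sigma)=0$ to write
\[
\partial_\xi F(\xi,\sigma)=\frac{\xi-\xi_*}{2\rho-1}
\int_0^1(\partial_\xi V)\bigl(\xi_*+s(\xi-\xi_*),\sigma\bigr)\,ds,
\]
where the first factor is smooth. Hence $\partial_\xi F\in S_0^{\alpha+1}$. Put
$F_*(\sigma):=F(\xi_*,\sigma)$. Since $e^{-\xi/2}$ is integrable, it follows
that $F-F_*\in S^{\alpha+1}$.

Now use Proposition~\ref{prop:gen} with $R=2$ and restrict to $\xi=\xi_*$. The
leading term vanishes there. The terms $\cM F$,
$\eps\mathcal B\partial_\xi F$ and the remainder all lie in $S^{\alpha+2}$. The
only other term is $-\frac a2\eps DF_*$, so
\[
DF_*\in S^{\alpha+1}.
\]
If $\alpha+1<0$, integration with respect to $d\sigma/\sigma$ from $\sigma_0$
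gives $F_*\in S^{\alpha+1}$. If $\alpha+1>0$, the integral converges at
infinity. Then $F_*$ has a limit $\Phi(z)=O(\zz^C)$, and
$F_*-\Phi\in S^{\alpha+1}$. If moreover $\alpha>0$, the limit is $0$ because
$F\in S^\alpha$.
\end{proof}

\begin{prop}\label{prop:poisson}
There is a function $\Phi(z)=O(\zz^C)$ such that $H-\Phi F_{R-1}\in S^R$ for
every $R\ge1$.
\end{prop}

\begin{proof}
Starting from \eqref{eq:start}, apply Lemma~\ref{lem:gain} to $H$ with
$\alpha=-\frac92,\dots,-\frac12$. This yields $\Phi$ with $H-\Phi\in S^{1/2}$.
The function $F=H-\Phi F_{R+1}$ then lies in $S^{1/2}$, and
$\cM F\in S_0^{R+2}$ by Lemma~\ref{lem:formal}. Applying Lemma~\ref{lem:gain}
with $\alpha=\frac12,\dots,R-\frac12$ gives $F\in S^{R+1/2}$. Finally,
$\Phi\cdot(F_{R+1}-F_{R-1})\in S^R$.
\end{proof}

\subsection{Samples of fixed size}

We remove the Poissonisation by the classical Poisson--Charlier expansion (cf.\
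\cite{JS}). In our setting the error is controlled by Lemma~\ref{lem:rep}.
Define $\tau_i(n)$ by
\[
(1+x)^ne^{-nx}=\sum_{i\ge0}\tau_i(n)x^i .
\]
Since $\log(1+x)-x=O(x^2)$, $\tau_i$ is a polynomial of degree at most $i/2$. We
have $\tau_0=1$, $\tau_1=0$ and $\tau_2(n)=-n/2$.

\begin{lemma}\label{lem:depois}
For every $r\ge1$ and all $(n,m)\in\N_0^2$ with $\sigma\ge\sigma_0$,
\begin{equation}\label{eq:depois}
h_z(n,m)=\sum_{i+j<r}\tau_i(n)\tau_j(m)\,\partial_\lambda^i\partial_\mu^jG_z(n,m)
+O\bigl(\zz\sigma^{1-r/4}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $n\ge1$ and $|x|=1/(2\sqrt n)$ we have $|(1+x)^ne^{-nx}|\le e^{n|x|^2}\le2$.
Hence $|\tau_i(n)|\le2(2\sqrt n)^i$, and this also holds for $n=0$. For
$u,v\in[0,1]$ and $s=u\sqrt n+v\sqrt m$ it follows that
\[
\Bigl|(1-u)^ne^{nu}(1-v)^me^{mv}-\sum_{i+j<r}\tau_i(n)\tau_j(m)(-u)^i(-v)^j\Bigr|
\le Cs^r .
\]
Indeed, for $s\le1/4$ we sum the tail of the series. For $s>1/4$ we bound each
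term separately, using that the first product lies in $[0,1]$.

Multiply by $e^{-nu-mv}$, integrate, and compare \eqref{eq:rep} with
\eqref{eq:Grep}. The terms from $e_z$ and $\tilde e_z$ are at most $\zz$ times a
quantity exponentially small in $n+m\ge\sigma$. The remaining error is at most
$C\zz(n^{r/2}J_{r0}+m^{r/2}J_{0r})$. Now apply \eqref{eq:apriori}, together with
$\sqrt n/(n+a\sqrt\sigma)\le C\sigma^{-1/4}$ and $m\le\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\varphi_{n,m}(z):=\sigma^{-z/b}h_z(n,m)$. We proceed in four steps.

\emph{Step 1: Expansion of the moment generating function.}
The sum in \eqref{eq:depois} is a linear combination of terms
$n^km^l\partial_\lambda^i\partial_\mu^jG_z$ with $k\le i/2$ and $l\le j/2$. We
have $n=a(1-\rho)/(\eps\rho)$ and $m=\omega\eps^{-2}$. By formula \eqref{eq:PQ}
of the Appendix, such a term equals
\begin{equation}\label{eq:term}
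\sigma^{z/b}\,\omega^l\,\eps^{\,i-k+2(j-l)}\,\mathcal D H,
\end{equation}
where $\mathcal D$ is a differential operator in $\partial_\xi$ and $D$ whose
coefficients are polynomials in $z,\rho,\eps$ and
$\eta=(1+c(1-\rho)\eps^2)^{-1}$. The exponent of $\eps$ is at least $(i+j)/2$,
so only finitely many pairs $(i,j)$ contribute to any given power of $\eps$.
Take $r=2R+4$, expand $\eta$ as a geometric series and insert
Proposition~\ref{prop:poisson}. This gives
\begin{equation}\label{eq:Delta}
\Delta_R(z):=\varphi_{n,m}(z)-\Phi(z)\sum_{k<R}\eps^kp_k(z,\omega;\xi)
=O\bigl(\zz^{C}\eps^R\bigr),
\end{equation}
with $p_k$ of the stated form and independent of $R$ and $\vartheta$. For $z=0$
all $F_k$ equal $1$, so $p_k(0,\omega;\xi)=0$ for $k\ge1$. The values
\eqref{eq:p} are computed in the Appendix.

The case $R=1$ shows that $\varphi_{n,m}\to\Phi$ locally uniformly. By L\'evy's
continuity theorem, $T-b^{-1}\log\sigma$ converges in law to a real random
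variable $W'$. Since $\vartheta<\theta$ is arbitrary, uniform integrability
gives $\Phi(z)=\E[e^{zW'}]$ for $|\re z|<\theta$.

\emph{Step 2: Decay along vertical lines.}
Let $z=x+is$. Given the jump chain, $T$ is a sum of independent exponential
holding times. Their rates $\beta$ exceed $\vartheta$, because $h_\vartheta$ is
finite. Each holding time contributes to the conditional expectation of $e^{zT}$
a factor of modulus
\[
\Bigl|\frac\beta{\beta-z}\Bigr|\le\frac\beta{\beta-x}
\min\Bigl(1,\frac{\beta+\vartheta}{|s|}\Bigr).
\]
If $n+m>j$, then $N+M$ takes each of the values $2,\dots,j+1$ before time $T$.
So at least $j$ of the rates are bounded by a constant depending only on
$j,c,K$. Hence $|\varphi_{n,m}(z)|\le C_j\zz^{-j}\varphi_{n,m}(x)$, and
$\varphi_{n,m}(x)$ is bounded by Step~1. Thus, for each $j$ and all large $n+m$,
\begin{equation}\label{eq:decay}
|\varphi_{n,m}(z)|+|\Phi(z)|\le C_j\zz^{-j}.
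\end{equation}

\emph{Step 3: The density and the mean.}
By \eqref{eq:Delta}, $\Delta_{2R}=O(\zz^{j}\eps^{2R})$ for some $j$. By
\eqref{eq:decay}, also $\Delta_{2R}=O(\zz^{-j-4})$ for large $n+m$. The
geometric mean of these two bounds is $O(\zz^{-2}\eps^R)$. The difference
$\Delta_R-\Delta_{2R}$ obeys the same bound by \eqref{eq:decay}. Therefore
\begin{equation}\label{eq:final}
\Delta_R(z)=O(\zz^{-2}\eps^R).
\end{equation}
This is (i), with $W'$ in place of $W$.

By \eqref{eq:decay} and Fourier inversion, $W'$ has a smooth density $f$, and
for $|x|\le\vartheta$,
\[
(-\partial_w)^kf(w)=\frac1{2\pi i}\int_{\re z=x}e^{-zw}z^k\Phi(z)\,dz,\qquad
f_{n,m}(w)=\frac1{2\pi i}\int_{\re z=x}e^{-zw}\varphi_{n,m}(z)\,dz .
\]
Choose $x=\vartheta$ for $w\ge0$ and $x=-\vartheta$ for $w<0$. Then every
derivative of $f$ is $O(e^{-\vartheta|w|})$, and \eqref{eq:final} gives (ii).
Cauchy's estimate gives $\Delta_R'(0)=O(\eps^R)$, which is (iii) with constant
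term $\E[W']$.

\emph{Step 4: Identification of the limit.}
Fix $w\in\R$ and put $t=b^{-1}\log m+w$. By Proposition~\ref{prop:dual},
\[
\frac b{b+c}\,\P^{1,m}(T\le t)+\frac c{b+c}\,\P^{0,m+1}(T\le t)=\E[Y_t^m].
\]
Both samples on the left have $\sigma/m\to1$ as $m\to\infty$, so the left-hand
side tends to $\P(W'\le w)$. By \eqref{eq:Z}, $m(1-Y_t)\to Ze^{-bw}$ almost
surely. Bounded convergence yields
\begin{equation}\label{eq:law}
\P(W'\le w)=\E\bigl[\exp(-Ze^{-bw})\bigr].
\end{equation}
Letting $w\to\infty$ shows that $Z<\infty$ almost surely. The right-hand side of
\eqref{eq:law} is $\P(W\le w)$, so $W'$ and $W$ have the same law. Finally,
$b\,\E[W]=\gamma+\E[\log Z]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The statements on moments and total variation follow from
Theorem~\ref{thm:main}(ii) with $R=1$ and $R=2$. Formula \eqref{eq:mean} is
part (iii) with $R=3$. For $m=0$, \eqref{eq:sigma} gives
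$\sigma=2c\log n-c\log\log n+O(1)$. Hence
\[
\log\sigma=\log(2c\log n)-\frac{\log\log n}{2\log n}+O\Bigl(\frac1{\log n}\Bigr),
\qquad
\frac{b\kappa_1}{\sqrt\sigma}=\frac2{\sqrt{K\log n}}+O\Bigl(\frac1{\log n}\Bigr),
\]
and \eqref{eq:new} follows.
\end{proof}

\begin{rem}
We do not have a closed form for $\E[\log Z]$ in terms of $c$ and $K$. It can be
approximated by solving the finite linear system for $\E^{0,m}[T]$ and using
\eqref{eq:mean}, with error $O(m^{-3/2})$. All other coefficients in
Theorem~\ref{thm:main}(iii) come from the recursion and do not involve $Z$.
\end{rem}

\section{Properties of the limit law}\label{sec:limit}

The centred maximum of many dormancy periods has a Gumbel limit, with right tail
of order $e^{-bw}$. The limit of the height has a strictly heavier tail, which
is governed by the last two lineages.

\begin{thm}\label{thm:tails}
There is a constant $C_*=C_*(c,K)\in(0,\infty)$ such that
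\[
\P(W>w)\sim C_*e^{-\theta w}\quad(w\to\infty),\qquad\text{and}\qquad
\P(W\le w)\le\exp(-e^{-bw})\quad(w\in\R).
\]
In particular $\E[e^{\theta W}]=\infty$, and $W$ does not have a Gumbel law with
any location and scale.
\end{thm}

The proof uses that only boundedly many lineages are left, on average, at the
centring time.

\begin{lemma}\label{lem:few}
With $t_m=b^{-1}\log m$, we have $\sup_{m\ge1}\E^{0,m}[N_{t_m}+M_{t_m}]<\infty$.
\end{lemma}

\begin{proof}
For $t\le t_m$ put $\alpha_t=m^{-1/2}e^{bt/2}\le1$ and
$\psi_t=\E^{0,m}[M_t+\alpha_t(N_t+M_t)]$. Then
\[
\psi_t'+b\psi_t
=\E^{0,m}\Bigl[cN_t-\alpha_t\tbinom{N_t}2+\tfrac32b\alpha_t(N_t+M_t)\Bigr]
\le\frac C{\alpha_t}+\tfrac32b\alpha_t\psi_t ,
\]
where we maximised the quadratic in $N_t$. Hence
$(\alpha_t^2\psi_t)'\le C\alpha_t(1+\alpha_t^2\psi_t)$. Since
$\alpha_0^2\psi_0\le2$, $\int_0^{t_m}\alpha_t\,dt\le2/b$ and $\alpha_{t_m}=1$,
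Gronwall's inequality shows that $\psi_{t_m}$ is bounded in $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
The second assertion follows from \eqref{eq:law} and $Z\ge1$.

By Lemma~\ref{lem:few}, the law of $(N_{t_m},M_{t_m})$ under $\P^{0,m}$
converges along a subsequence to that of a pair $(N^*,M^*)$ with finite mean.
The Markov property and Theorem~\ref{thm:main} give
\begin{equation}\label{eq:mix}
\P(W>w)=\E\bigl[\P^{N^*,M^*}(T>w)\bigr],\qquad w\ge0 .
\end{equation}
In particular, $\P(N^*+M^*\ge2)=\P(W>0)\ge1-e^{-1}$.

Fix $(n,m)$ with $n+m\ge2$. When the states are grouped by their total number of
blocks, the generator killed at $T$ is block triangular. Its diagonal blocks are
tridiagonal with positive off-diagonal entries, so its eigenvalues are real.
Thus $\P^{n,m}(T>w)$ is a finite linear combination of functions
$w^ke^{-\beta w}$ with $\beta\in\R$. By the two bounds of Lemma~\ref{lem:tail},
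the dominant one is $e^{-\theta w}$. So $e^{\theta w}\,\P^{n,m}(T>w)$ converges
to a positive limit, and it is bounded by $C(n+m)$. Dominated convergence in
\eqref{eq:mix} proves the first assertion.

Suppose finally that $\P(W\le w)=\exp(-e^{-\beta(w-w_0)})$ for some $\beta>0$
and $w_0$. The right tail forces $\beta=\theta$ and the left tail forces
$\beta\ge b$. This contradicts \eqref{eq:theta}.
\end{proof}

\begin{rem}\label{rem:gumbel}
Take a sample of $k$ individuals with independent stationary states, as in
\cite{FGN24}. Then $\sigma/k\to c/(b+c)$ in probability, so by
Theorem~\ref{thm:main},
\[
T-\frac1b\log\frac{ck}{b+c}\ \Rightarrow\ W .
\]
This confirms and refines the first-order result of \cite{FGN24}. By
Theorem~\ref{thm:tails} and the convergence of types theorem, no affine
normalisation of $T$ has a Gumbel limit when $c$ and $K$ are fixed. The Gumbel
limit stated in the preprint version of that paper must therefore be corrected
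by the independent shift $\log Z$.
\end{rem}

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Proposition~\ref{prop:gen}]
Put $P=(\lambda+a\sqrt\sigma)\partial_\lambda$ and $Q=\sigma\partial_\mu$. Then
\eqref{eq:fields} reads $\partial_\xi=P-2c\eps^2Q$ and $D=Q+\frac12(1-\rho)P$.
Solving for $P$ and $Q$, with $\eta=(1+c(1-\rho)\eps^2)^{-1}$, we get
\begin{equation}\label{eq:PQ}
\begin{aligned}
\partial_\lambda&=\frac{\eps\rho}aP,&\qquad P&=\eta\,(\partial_\xi+2c\eps^2D),\\
\partial_\mu&=\eps^2Q,& Q&=\eta\,\Bigl(D-\frac{1-\rho}2\,\partial_\xi\Bigr).
\end{aligned}
\end{equation}
Also $\Lambda:=\lambda\partial_\lambda=(1-\rho)P$ and
$\lambda^2\partial_\lambda^2=\Lambda^2-\Lambda$. By \eqref{eq:fields} and
$a^2=2b$,
\[
\frac a{2\eps\rho}(2\rho-1)\partial_\xi=\frac{a\sqrt\sigma-\lambda}2\,\partial_\xi
=\Bigl(b\sigma-\frac{\lambda^2}2\Bigr)\partial_\lambda+c(\lambda-a\sqrt\sigma)\partial_\mu .
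\]
Subtracting this from $\cL$ and using $\mu=\sigma-2c\xi$ leaves
\[
-(c\lambda+2bc\xi)\partial_\lambda+(-b\sigma+ac\sqrt\sigma+2bc\xi)\partial_\mu
-\frac{\lambda^2}2\partial_\lambda^2 .
\]
Conjugation by $\sigma^{z/b}$ replaces $D$ by $D_z:=D+z/b$. Writing
$P_z,Q_z,\Lambda_z$ for the resulting operators, we obtain the exact formula
\begin{equation}\label{eq:exact}
\begin{split}
\cM&=(2\rho-1)\partial_\xi+\frac{2\eps\rho}a\,\cK,\\
\cK&=z-c(1-\rho+a\eps\rho\xi)P_z+(-b+ac\eps+2bc\eps^2\xi)Q_z
-\tfrac12(\Lambda_z^2-\Lambda_z).
\end{split}
\end{equation}
Polynomials in $z,\rho,\eps,\eta$ belong to $S^0$, and this class of polynomials
is preserved by $\partial_\xi$ and $D$. Each coefficient of $\rho\cK$ is a sum
of such polynomials multiplied by $\rho$ or by $\rho\xi$, and both of these
factors lie in $\cA_0$. The identity
\[
\eta=\sum_{k<R}\bigl(-c(1-\rho)\eps^2\bigr)^k+\bigl(-c(1-\rho)\eps^2\bigr)^R\eta
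\]
now gives the expansion. At order $\eps^0$, the terms of $\cK$ that do not
contain $\partial_\xi$ add up to $z-bD_z=-bD$, and the other terms contain
neither $D$ nor $z$. As $2b/a=a$, the operator $\cM_1$ has the stated form.
\end{proof}

\begin{proof}[Proof of \eqref{eq:p}]
We compare coefficients of powers of $\eps$, with $z$ and $\xi$ fixed. Let $F$
be a polynomial in $\eps$ that does not depend on $\xi$. Up to terms of order
$\eps^4$,
\begin{align*}
P_zF&=2c\eps^2D_zF,& Q_zF&=\bigl(1-c(1-\rho)\eps^2\bigr)D_zF,\\
\Lambda_zF&=2c(1-\rho)\eps^2D_zF,& \Lambda_z^2F&=2c\rho(1-\rho)\eps^2D_zF .
\end{align*}
By \eqref{eq:exact}, $\cK F=zF+(-b+ac\eps+d(\xi)\eps^2)D_zF$ up to terms of
order $\eps^3$, where
\[
d(\xi)=2bc\xi+(bc-2c^2)(1-\rho)+c(1-\rho)^2 .
\]
For $F=1+q_1\eps+q_2\eps^2$ with $q_1,q_2$ independent of $\xi$, this is
\[
\eps\Bigl[\frac b2q_1+\frac{acz}b\Bigr]
+\eps^2\Bigl[bq_2+ac\Bigl(\frac zb-\frac12\Bigr)q_1+\frac zb\,d(\xi)\Bigr]
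\]
to the same order. The first step of the recursion in Lemma~\ref{lem:formal}
makes the first bracket vanish, so $q_1=-\kappa_1z$. It then vanishes for all
$\xi$, so $q_2$ does not depend on $\xi$. The second step makes the second
bracket vanish at $\xi_*$. Since $d(\xi_*)=c(2b\log2+\frac b2-c+\frac14)$, we
find
\[
q_2=\frac{\kappa_1^2z^2}2-\frac{2c^2+d(\xi_*)}{b^2}\,z
=\frac{\kappa_1^2z^2}2-\kappa_2z .
\]

It remains to add the terms of \eqref{eq:depois} with $(i,j)\ne(0,0)$. Those
with $i=1$ or $j=1$ vanish. Since $q_0$ and $q_1$ do not depend on $\xi$, an
application of $P_z$ to $\sum_k\eps^kq_k$ gains a factor $\eps^2$. So by
\eqref{eq:term} the terms with $i\ge2$ have relative order at most $\eps^3$. The
terms with $i=0$ and $j\ge3$ have relative order at most $\eps^4$. The last
term, $-\frac m2\partial_\mu^2G_z$, contributes
\[
-\frac\omega2\cdot\frac zb\Bigl(\frac zb-1\Bigr)\eps^2
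\]
at leading order. Adding this to $q_2\eps^2$ gives \eqref{eq:p}.
\end{proof}

\end{document}
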